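# A Short Proof of the Fluctuation Theorems for the Spatial Maki–Thompson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Machado, Coletti and Luiz recently proved central limit theorems and a functional central limit theorem for the spatial Maki–Thompson rumor model on Cayley graphs of polynomial growth. We give a short proof of these results, including the positivity of the limiting variances. It rests on one estimate: the time at which a fixed vertex is stifled has moments of all orders. We obtain this estimate by following the ancestral line of that vertex. Finite speed of propagation then reduces the limit theorems to sums of bounded variables with finite range of dependence. We also give self-contained proofs of the extinction and survival theorems of the same paper.

**Keywords:** Maki–Thompson rumor model; Cayley graphs; finite-range approximation; central limit theorem.

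**Mathematics Subject Classification (2020):** 60K35 (secondary: 60F05, 60F17).

## 1. Introduction

In the Maki–Thompson model [17], each individual is ignorant, a spreader or a stifler. A spreader passes the rumor to the ignorants it contacts, and retires when it contacts someone already informed. On the complete graph, the final proportion of ignorants obeys a law of large numbers and has Gaussian fluctuations [23, 24].

Spatial versions are harder, because an additional spreader can obstruct the rumor as well as carry it. Coletti, Rodríguez and Schinazi [6] studied a variant with forgetting on $\mathbb Z^d$. Junior, Rodríguez and Speroto [14] treated trees, and Marić, Minić and Rodriguez [18] treated the line. Araújo, Machado, Coletti and Luiz [1] considered general Cayley graphs.

The longest part of [1], and our main subject, is the fluctuation theorem stated below as Theorem 2.6. Its proof in [1] begins with a martingale central limit theorem for stabilizing functionals, built on a left-orderable subgroup of finite index. To check the hypotheses, the authors resample one coordinate and confine the resulting discrepancy for all time. For small stifling rates this requires a surface of stiflers common to the two coupled processes.

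We ask only when the origin stops changing. That time is at most a constant plus the lifetimes of the origin and of its *late* ancestors, meaning those that pass the rumor on after a fixed time. In both parameter regimes of [1], a distant vertex is exponentially unlikely to be a late ancestor. Up to a small error, the whole trajectory of the origin can therefore be read from a bounded space–time box. The argument uses no resampling, no separating surface and no order on the group. We do not need, and do not reprove, the abstract central limit theorem of [1] or its formula for the variance.

We also cover the extinction and survival results of [1]. Extinction under linear growth becomes a Borel–Cantelli argument on spheres, and subcritical extinction becomes a first-moment bound. For the two survival theorems we keep the percolation comparison of [1]. The only change of substance there is a pigeonhole step, which yields a whole interval of surface-order activity.

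Several ingredients come from earlier work. We take from [1] the offspring bound, the good vertices, the use of a seeded ball free of early stifling marks, the martingale decomposition for tightness, and the shielding event. Finite-range approximation and the cumulant method are classical; see [7, 8] for $\mathbb Z^d$ and related finite-time results, [13] for cumulants, and [22] for Cayley graphs. Functional limit theorems for particle systems on bounded time intervals appear in [7, 21]. Our last-exit argument is in the style of Hammersley [12], and our conditional variance bound is in the style of Avram and Bertsimas [3]. The detour in Subsection 4.4 is due to Gorski and Procaccia [9].

**Organization of the paper.** Section 2 contains the definitions and statements, and Section 3 three elementary lemmas. Section 4 deals with extinction and survival. Section 5 proves the fluctuation theorem and does not depend on Section 4.

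## 2. Model and Main Results

### 2.1 The Spatial Maki–Thompson Model

Let $G=(V,E)$ be an infinite connected graph with maximum degree $\Delta<\infty$. Write $d$ for its distance and $B(x,r)$ for its closed balls. When $G$ is a Cayley graph of a group $\Gamma$, let $o$ be the identity and put $B_r=B(o,r)$. If the growth is polynomial, the theorems of Gromov and Pansu [10, 20] give an integer $D\ge1$ and a constant $v\in(0,\infty)$ such that
$$|B_n|/n^D\longrightarrow v. \tag{2.1}$$

The state $\eta_t(x)$ is $0$ (ignorant), $1$ (spreader) or $2$ (stifler). Each ordered edge $(x,y)$ carries an infection clock of rate $\lambda>0$ and a stifling clock of rate $\alpha\ge0$. All clocks are independent Poisson processes. Their rings are called *marks*, with *source* $x$ and *target* $y$. A mark acts only if its source is a spreader. In that case, an infection mark turns an ignorant target into a spreader, and a stifling mark turns the source into a stifler if the target is not ignorant. This is the usual graphical construction [15].

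The initial spreaders are called *seeds*. Let $\tau_x\in[0,\infty]$ be the first time at which $x$ is a spreader, and let $\mathcal A_\infty=\{x:\tau_x<\infty\}$ be the set of *reached* vertices. Put
$$W_x=\int_0^\infty \mathbf 1_{\{\eta_t(x)=1\}}\,dt,\qquad L_x=\sup\{t:\eta_t(x)=1\},$$
with $\sup\varnothing=0$. A reached vertex is a spreader exactly during $[\tau_x,L_x)$. Unless it is a seed, it has a unique *parent*, the vertex that infected it. This defines children, ancestors and descendants.

For $\rho=\alpha/\lambda$, set
$$m=\sum_{k=1}^{\Delta-1}\prod_{j=0}^{k-1}\frac{\Delta-1-j}{\Delta-1-j+(j+1)\rho},\qquad q=\prod_{j=1}^{\Delta}\frac{j}{j+\Delta\rho}.$$

### 2.2 Extinction and Survival Regimes

The rumor *dies out* if at some finite time there is no spreader, and *survives* otherwise. The results of this subsection are numbered as in [1].

**Theorem 2.1 (Linear growth).** *Let $G$ be a Cayley graph of linear growth and let $\alpha>0$. If finitely many vertices are initially non-ignorant, the rumor dies out almost surely.*

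**Theorem 2.2 (Subcritical regime).** *Let $\alpha>0$ and $m<1$. If there are finitely many seeds and all other vertices are ignorant, the rumor dies out almost surely.*

In the next two theorems, $o$ is the only seed and all other vertices are ignorant. Let $p_c$ be the critical probability of site percolation on $G$. Let $\theta(p)$ be the probability that $o$ lies in an infinite open cluster at parameter $p$.

**Theorem 2.3 (Survival).** *Let $G$ be a Cayley graph of superlinear growth with $q>p_c$. Then the rumor survives with probability at least $\theta(q)$. If the growth is polynomial, then with probability at least $\theta(q)$,*
$$\liminf_{n\to\infty}|\mathcal A_\infty\cap B_n|/|B_n|\ge\theta(q).$$
*There is a universal $c_0>0$ such that $\rho<c_0/(\Delta(1+\log\Delta))$ implies $q>p_c$.*

A *cycle* is a finite edge set in which every vertex has even degree. A group of polynomial growth is virtually nilpotent, hence finitely presented. So for some $\Lambda\ge1$, every cycle of $G$ is a sum modulo 2 of cycles of diameter at most $\Lambda$. Fix any such $\Lambda$.

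**Theorem 2.4 (Surface-order activity).** *Let $G$ be a Cayley graph of polynomial growth with $D\ge2$. Let $\alpha\ge0$, and suppose that*
$$q>\max\{p_c,\ 1-(|B_\Lambda|-1)^{-1}\}. \tag{2.2}$$
*There are $b,v_+>0$ and, for each $\varepsilon\in(0,1)$, constants $v_-\in(0,v_+)$ and $\delta>0$ such that the following holds with positive probability. For all large $n$, the annulus $B_n\setminus B_{\lfloor(1-\varepsilon)n\rfloor}$ contains at least $\delta n^{D-1}$ spreaders throughout some subinterval of $[v_-n,v_+n]$ of length $b$.*

In [1], the conclusion is a lower bound on the Lebesgue measure of the set of such times.

**Proposition 2.5 (Local extinction).** *If $\alpha>0$, then for any initial configuration, almost surely every finite set is eventually free of spreaders.*

### 2.3 Fluctuation Results in Growing Balls

Let $G$ be a Cayley graph of polynomial growth. Each vertex is independently a seed with probability $\beta\in(0,1)$, and is ignorant otherwise. Define
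$$\kappa_n=\frac{|\mathcal A_\infty\cap B_n|}{|B_n|},\qquad \Xi_n=\sum_{x\in B_n}W_x,\qquad S_n(t)=\sum_{x\in B_n}\mathbf 1_{\{L_x>t\}}.$$
By Proposition 2.5, $\kappa_n$ is also the final density of stiflers in $B_n$. The following statement combines Theorems 2.6–2.8 of [1].

**Theorem 2.6 (Fluctuations).** *There is $\alpha_{\mathrm{fl}}=\alpha_{\mathrm{fl}}(G,\lambda,\beta)>0$ such that the following holds whenever $\alpha>0$ and either $m<1$ or $\alpha<\alpha_{\mathrm{fl}}$.*

1. *$|B_n|^{1/2}(\kappa_n-\mathbb E\kappa_n)$ converges in law to $\mathcal N(0,\sigma_\kappa^2)$, with $\sigma_\kappa^2>0$.*
2. *$|B_n|^{-1/2}(\Xi_n-\mathbb E\Xi_n)$ converges in law to $\mathcal N(0,\sigma_\Xi^2)$, with $\sigma_\Xi^2>0$.*
3. *The limit $K_S(s,t)=\lim_n|B_n|^{-1}\operatorname{Cov}(S_n(s),S_n(t))$ exists for all $s,t\ge0$, and $K_S(t,t)>0$. For every $T>0$, the process*
$$\mathbb S_n(t)=|B_n|^{-1/2}\bigl(S_n(t)-\mathbb ES_n(t)\bigr)$$
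*converges in law in $D([0,T])$, with the $J_1$ topology, to a continuous centered Gaussian process with covariance $K_S$.*

As in [1], only the positivity of $\alpha_{\mathrm{fl}}$ is asserted. The two proofs produce different values, and we have not optimized ours.

## 3. Probabilistic Tools

### 3.1 Lifetimes and Descendants

Let $Z_n(x)$ be the number of descendants of $x$ in generation $n$.

**Lemma 3.1.** *Let $\alpha>0$. For any initial configuration and any vertex $x$:*

(a) *$W_x$ is stochastically dominated by a sum of independent exponential variables of rates $\lambda$ and $\alpha$;*

(b) *$\mathbb EZ_n(x)\le\Delta m^{n-1}$ for all $n\ge1$.*

*Proof.* (a) Fix a neighbor $y$ of $x$. From time $\tau_x$, wait for an infection mark on $(x,y)$, and then for a stifling mark on $(x,y)$. If $x$ is still a spreader at the first mark, then $y$ is non-ignorant from then on. So $x$ is a stifler after the second mark. The strong Markov property gives the bound.

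(b) Consider a non-seed $z$ at the moment it produces its $j$th child, or at time $\tau_z$ if $j=0$. It has at least $j+1$ non-ignorant neighbors, and hence at most $\Delta-1-j$ ignorant ones. A further child requires an infection mark toward one of the latter before any stifling mark toward one of the former. Given the past, this has probability at most
$$\frac{\Delta-1-j}{\Delta-1-j+(j+1)\rho}.$$
Multiplying these bounds and summing the tail probabilities shows that $z$ has at most $m$ children in expectation, given the history up to $\tau_z$. That history determines whether $z$ is a descendant of $x$ in generation $n$. Summing over $z$ gives $\mathbb EZ_{n+1}(x)\le m\,\mathbb EZ_n(x)$ for $n\ge1$. Finally, $Z_1(x)\le\Delta$. ∎

### 3.2 Finite Speed of Propagation

Let $\eta^{x,r}$ be the process on the subgraph induced by $B(x,r)$, built from the same initial states and marks as $\eta$. Put $a=(2e^2\Delta(\lambda+\alpha))^{-1}$.

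**Lemma 3.2.** *Almost surely, every vertex has finitely many ancestors. Moreover:*

(a) *if $o$ is the only seed, then $\mathbb P(\tau_x\le a\,d(o,x))\le e^{-d(o,x)}$;*

(b) *for $r\ge1$, the processes $\eta$ and $\eta^{x,r}$ agree on $B(x,1)\times[0,ar]$ outside an event of probability at most $(\Delta+1)e^{-r}$.*

*Proof.* Call a self-avoiding path with $r$ edges *fast* if its successive edges carry marks, of either type and orientation, at increasing times in $[0,ar]$. The marks on an edge have total rate $2(\lambda+\alpha)$. A first-moment bound shows that a fast path with $r$ edges ends at a given vertex with probability at most
$$\Delta^r\,\frac{(2(\lambda+\alpha)ar)^r}{r!}\le e^{-r}.$$
Applying this to the last $r$ edges of an ancestral line proves (a). Letting $r\to\infty$ excludes infinite ancestral lines.

For (b), the first disagreement at a vertex $z\in B(x,r)$ occurs at a mark on some edge $\{z,w\}$. Either $w\notin B(x,r)$, or the processes disagreed at $w$ strictly earlier. We can therefore trace a disagreement backward until we leave the ball. If it occurs in $B(x,1)\times[0,ar]$, this produces a fast path with $r$ edges ending in $B(x,1)$. ∎

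### 3.3 A Central Limit Theorem for Approximable Fields

Let $G$ be a Cayley graph of polynomial growth, and let $(X_x)_{x\in\Gamma}$ be i.i.d. A *field* is a family $\psi_x=g((X_{xz})_{z\in\Gamma})$ with $g$ real and measurable. It is *$r$-local* if $g$ depends only on the coordinates $z\in B_r$. Write
$$Y_n(\psi)=|B_n|^{-1/2}\sum_{x\in B_n}(\psi_x-\mathbb E\psi_x).$$
We call $\psi$ *approximable with constant $K$* if there are bounded $r$-local fields $\psi^r$, with $\psi^0=0$, such that
$$\|\psi_o-\psi^r_o\|_2\le K(1+r)^{-D-2}\qquad(r\ge0).$$
Linear combinations of approximable fields are approximable.

**Lemma 3.3.** *If $\psi$ is approximable with constant $K$, then $\|Y_n(\psi)\|_2\le CK$ for all $n$, where $C$ depends only on $G$. Moreover, $\operatorname{Var}Y_n(\psi)$ converges to some $\sigma^2\ge0$, and $Y_n(\psi)$ converges in law to $\mathcal N(0,\sigma^2)$.*

*Proof.* The values of an $r$-local field $\varphi$ at distance greater than $2r$ are independent, so $\|Y_n(\varphi)\|_2\le|B_{2r}|^{1/2}\|\varphi_o\|_2$. Apply this to each term of $\psi-\psi^R=\sum_{r\ge R}(\psi^{r+1}-\psi^r)$. By (2.1),
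$$\sup_n\|Y_n(\psi)-Y_n(\psi^R)\|_2\le\sum_{r\ge R}\frac{2K|B_{2r+2}|^{1/2}}{(1+r)^{D+2}}\le\frac{CK}{1+R}. \tag{3.1}$$
The case $R=0$ is the first assertion.

Now fix $R$. Since $|B_{n-2R}|/|B_n|\to1$,
$$\operatorname{Var}Y_n(\psi^R)\longrightarrow\sigma_R^2:=\sum_{x\in B_{2R}}\operatorname{Cov}(\psi^R_o,\psi^R_x).$$
A joint cumulant vanishes when its arguments split into two independent nonempty groups. The joint cumulant of $\psi^R_{x_1},\dots,\psi^R_{x_k}$ is therefore zero unless every $x_i$ lies in $B(x_1,2Rk)$. Since $\psi^R$ is bounded, the $k$th cumulant of $Y_n(\psi^R)$ is $O(|B_n|^{1-k/2})$, which tends to zero for $k\ge3$. By the method of moments, $Y_n(\psi^R)$ converges in law to $\mathcal N(0,\sigma_R^2)$.

By (3.1), the sequence $(\sigma_R)$ is Cauchy and $\|Y_n(\psi)\|_2$ converges to its limit $\sigma$. Also by (3.1), the characteristic functions of $Y_n(\psi)$ and $Y_n(\psi^R)$ differ at $u$ by at most $CK|u|/(1+R)$. Let $n\to\infty$ and then $R\to\infty$. ∎

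## 4. Proofs of the Extinction and Survival Results

### 4.1 Local and Subcritical Extinction

*Proof of Proposition 2.5 and Theorem 2.2.* By Lemma 3.1(a), almost surely every $L_x$ is finite. This proves the proposition, and shows that the rumor dies out whenever $\mathcal A_\infty$ is finite. If $m<1$, Lemma 3.1(b) bounds $\mathbb E|\mathcal A_\infty|$ by $1+\Delta/(1-m)$ times the number of seeds. ∎

### 4.2 Extinction under Linear Growth

In the rest of this section, finitely many vertices are initially non-ignorant. The number of reached vertices is then dominated by a Yule process, so $\eta$ is a nonexplosive Markov chain on a countable set. As in [1], we start the clocks with source $x$ at time $\tau_x$, and call the time elapsed since then the *age* of $x$. This leaves the transition rates, and hence the law of $\eta$, unchanged. The clock families of distinct vertices, indexed by age, are independent.

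*Proof of Theorem 2.1.* Call a vertex *silent* if each of its stifling clocks rings before any of its infection clocks does. Vertices are silent independently, with the same positive probability. A silent non-seed has no children, because its clock toward its parent stifles it in time.

Since $|B_n|\le Cn$, infinitely many spheres around $o$ have at most $2C$ vertices. By the second Borel–Cantelli lemma, infinitely many of these spheres are entirely silent. Choose one that has all seeds strictly inside it. No ancestral line can cross it, so $\mathcal A_\infty$ is finite. ∎

### 4.3 Survival via Site Percolation

We use three published results.

- There is a universal $\varepsilon_0>0$ such that $p_c\le1-\varepsilon_0$ on every Cayley graph of superlinear growth [19, Theorem 1.1].
- Bernoulli percolation on an amenable Cayley graph has almost surely at most one infinite cluster [5], [11].
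- The pointwise ergodic theorem for $L^1$ functions holds along tempered Følner sequences [16].

By (2.1), the balls $B_n$ form a tempered Følner sequence when the growth is polynomial. In that case, for $p>p_c$, the open cluster $\mathcal C$ of $o$ therefore satisfies
$$|\mathcal C\cap B_n|/|B_n|\longrightarrow\theta(p)\quad\text{almost surely on }\{|\mathcal C|=\infty\}. \tag{4.1}$$

*Proof of Theorem 2.3.* Let $U_x$ be the age at which all infection clocks of $x$ have rung. Let $H_x\in(0,\infty]$ be the age of its first stifling mark. Call $x$ *good* if $U_x<H_x$. The variable $U_x$ is a sum of independent exponentials of rates $\lambda,2\lambda,\dots,\Delta\lambda$. So vertices are good independently, with probability $\mathbb Ee^{-\alpha\Delta U_x}=q$.

If a good vertex $x$ is reached, all its neighbors are reached by time $\tau_x+U_x$. Hence $\mathcal A_\infty$ contains the good cluster of $o$. When this cluster is infinite, nonexplosion implies survival, and (4.1) gives the density bound. Finally,
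$$\log(1/q)\le\Delta\rho\sum_{j=1}^{\Delta}\frac1j\le\Delta\rho(1+\log\Delta),$$
so we may take $c_0=-\log(1-\varepsilon_0)$. ∎

### 4.4 Surface-Order Activity

*Proof of Theorem 2.4.* Call $x$ *open* if it is good, $U_x\le h$ and $H_x\ge2b$. Choose $h$ large and $b$ small, so that the probability $p$ of being open exceeds the right side of (2.2). Let $\mathcal C$ be the open cluster of $o$. Every $x\in\mathcal C$ has $W_x\ge2b$, and $\tau_x$ is at most $h$ times the length of any open path from $o$ to $x$.

Fix $x$ with $d(o,x)=k\ge1$, and a geodesic $\gamma$ from $o$ to $x$. Link two closed vertices when they are within distance $\Lambda$, and let $F$ be the union of the resulting closed clusters that meet $\gamma$. Exploring $F$ from $\gamma$ dominates $|F|$ by the total size of $k+1$ independent Galton–Watson trees with offspring law $\mathrm{Bin}(|B_\Lambda|-1,1-p)$. These trees are subcritical, so their size has a finite exponential moment. Chernoff's bound gives a constant $C_1$ with $\mathbb P(|F|>C_1k)\le e^{-k}$.

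Suppose that $\gamma'$ is an open self-avoiding path from $o$ to $x$. Following [9], write $\gamma\oplus\gamma'=\bigoplus_i c_i$ with cycles $c_i$ of diameter at most $\Lambda$, and set
$$P=\gamma\oplus\bigoplus_{c_i\text{ meets }F}c_i=\gamma'\oplus\bigoplus_{c_i\text{ misses }F}c_i.$$
The second expression shows that $P$ avoids $F$. The first shows that every vertex of $P$ lies on $\gamma$ or within distance $\Lambda$ of $F$. A closed vertex in that region would belong to $F$, so all vertices of $P$ are open. The only vertices of odd degree in $P$ are $o$ and $x$. Thus $P$ contains an open path from $o$ to $x$ of length at most $k+|B_\Lambda||F|$.

Combine this with Lemma 3.2(a) and the Borel–Cantelli lemma. For some constant $C_2>a$, almost surely
$$a\,d(o,x)<\tau_x\le C_2\,d(o,x)\qquad\text{for all but finitely many }x\in\mathcal C.$$

Now work on $\{|\mathcal C|=\infty\}$, which has positive probability. By (2.1) and (4.1), for large $n$ the annulus contains at least $cn^D$ vertices of $\mathcal C$, where $c=c(\varepsilon)>0$. Their infection times lie in $[a(1-\varepsilon)n,C_2n]$. Cover this range by at most $2C_2n/b$ intervals $[t,t+b)$ that start inside it. One of them contains at least $cb\,n^{D-1}/(2C_2)$ of the infection times. The corresponding vertices are all spreaders during $[t+b,t+2b)$. Take $v_-=a(1-\varepsilon)$, $v_+=C_2+1$ and $\delta=cb/(2C_2)$. ∎

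## 5. Fluctuations of the Observables

We return to the setting of Subsection 2.3, with all clocks running from time $0$. Let $X_x$ consist of $\eta_0(x)$ and the clocks with source $x$, labeled by the generators. These variables are i.i.d., and $(W_x)$ and $(L_x)$ are fields in the sense of Subsection 3.3.

The restriction on the parameters enters only through the next proposition.

**Proposition 5.1 (Moments of the stifling time).** *There is $\alpha_{\mathrm{fl}}(G,\lambda,\beta)>0$ such that, if $\alpha>0$ and either $m<1$ or $\alpha<\alpha_{\mathrm{fl}}$, then $\mathbb EL_o^p<\infty$ for every $p\ge1$.*

*Proof.* *Step 1: Reduction to late ancestors.* Given $t_0\ge0$, let $A_x$ be the event that $x$ is an ancestor of $o$ whose child on the line to $o$ is reached after time $t_0$. We will choose $t_0$ so that
$$\mathbb P(A_x)\le Ce^{-c\,d(o,x)}\qquad(x\in V) \tag{5.1}$$
for some $c,C>0$.

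This suffices. A vertex $x$ produces all its children within time $W_x$ of being reached. Follow the ancestral line of $o$ from its last vertex reached by time $t_0$. This gives
$$L_o\le t_0+W_o+\sum_xW_x\mathbf 1_{A_x},$$
which also holds if $o$ is never reached. By the Minkowski and Cauchy–Schwarz inequalities,
$$\|L_o\|_p\le t_0+\|W_o\|_{2p}\Bigl(1+\sum_x\mathbb P(A_x)^{1/(2p)}\Bigr).$$
The right side is finite by Lemma 3.1(a), (5.1) and polynomial growth.

*Step 2: The subcritical regime.* Let $m<1$ and take $t_0=0$. On $A_x$, the vertex $x$ has a descendant in some generation $n\ge d(o,x)\ge1$. Lemma 3.1(b) gives
$$\mathbb P(A_x)\le\Delta m^{d(o,x)-1}/(1-m),$$
which is (5.1).

*Step 3: The small-stifling regime.* For an integer $\ell\ge1$ and a real $h>0$, put $t_0=\ell h$. Call a vertex $z$ *early* if:

- $B(z,\ell)$ contains a seed;
- every infection clock with source in $B(z,\ell)$ rings in each interval $((i-1)h,ih]$, for $1\le i\le\ell$;
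- no stifling clock with source in $B(z,\ell)$ rings during $[0,t_0]$.

This event depends only on $(X_y)_{y\in B(z,\ell)}$. It implies $\tau_z\le t_0$. Indeed, along a geodesic from the seed to $z$, no vertex is stifled by time $t_0$, so by induction the $i$th vertex is reached by time $ih$.

The probability that $z$ is not early is at most
$$\epsilon=(1-\beta)^{|B_\ell|}+\ell\Delta|B_\ell|e^{-\lambda h}+\alpha\Delta|B_\ell|\ell h.$$
We have $|B_\ell|\ge\ell$, while $|B_{2\ell+1}|$ grows polynomially. We can therefore choose first $\ell$, then $h$, and then $\alpha_{\mathrm{fl}}>0$ so that
$$|B_{2\ell+1}|\,\epsilon\le\tfrac12\qquad\text{whenever }\alpha<\alpha_{\mathrm{fl}}. \tag{5.2}$$

On $A_x$, the ancestral line gives a path from $o$ to a neighbor of $x$ that contains no early vertex. Put $z_0=o$. Given $z_i$, stop if the path ends in $B(z_i,2\ell)$. Otherwise, let $z_{i+1}$ be the vertex following the last visit of the path to $B(z_i,2\ell)$.

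Then $d(z_i,z_{i+1})=2\ell+1$. The balls $B(z_i,\ell)$ are pairwise disjoint, because the path never returns to $B(z_i,2\ell)$. The last point chosen is within distance $2\ell+1$ of $x$, so the construction runs at least up to the index
$$k=\lceil d(o,x)/(2\ell+1)\rceil-1.$$
There are at most $|B_{2\ell+1}|^k$ possible sequences $z_0,\dots,z_k$. For each of them, independence shows that no $z_i$ is early with probability at most $\epsilon^{k+1}$. By (5.2), $\mathbb P(A_x)\le2^{-k}$, which is (5.1). ∎

*Proof of Theorem 2.6.* *Step 1: Finite-dimensional convergence.* For $r\ge1$, define $W_x^r$ and $L_x^r$ like $W_x$ and $L_x$, but from the trajectory of $x$ in $\eta^{x,r}$ during $[0,ar]$. These fields are $r$-local and bounded by $ar$.

Let $E_r$ be the event that $L_o>ar$, or that $\eta$ and $\eta^{o,r}$ disagree at $o$ by time $ar$. Outside $E_r$ we have $(W_o^r,L_o^r)=(W_o,L_o)$. By Proposition 5.1 and Lemma 3.2(b), $\mathbb P(E_r)$ decays faster than every power of $r$.

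Let $\psi_x$ be $W_x$ or $\mathbf 1_{\{L_x>t\}}$, and let $\psi_x^r$ be $W_x^r$ or $\mathbf 1_{\{L_x^r>t\}}$ accordingly. Since $W_o\le L_o$,
$$\|\psi_o-\psi_o^r\|_2\le\|1+ar+L_o\|_4\,\mathbb P(E_r)^{1/4}.$$
Thus $\psi$ is approximable, and Lemma 3.3 applies to every linear combination of these fields.

This gives the convergence in part 2. It also gives the convergence in part 1, because $|B_n|\kappa_n=S_n(0)$ almost surely. Polarization shows that $K_S$ exists. The Cramér–Wold device shows that the finite-dimensional distributions of $\mathbb S_n$ converge to the centered Gaussian laws with covariance $K_S$.

*Step 2: Tightness.* We use Aldous's criterion [2]. It states that adapted processes $R_n$ with paths in $D([0,T])$ form a tight sequence under two conditions:

- their initial values and largest jumps are tight;
- $R_n((\sigma_n+\delta_n)\wedge T)-R_n(\sigma_n)\to0$ in probability, for all stopping times $\sigma_n\le T$ and all constants $\delta_n\downarrow0$.

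The number of stiflers in $B_n$ at time $t$ is $S_n(0)-S_n(t)$. So $R_n(t):=\mathbb S_n(0)-\mathbb S_n(t)$ is adapted to the filtration generated by the initial states and the marks. At time $u$, the vertex $x$ is stifled at rate
$$c_x(u)=\alpha\,\mathbf 1_{\{\eta_u(x)=1\}}\,\#\{y\sim x:\eta_u(y)\ne0\}\le\alpha\Delta.$$
Computing this rate from $\eta^{x,r}$ gives a bounded $r$-local field. By Lemma 3.2(b), the field $c(u)$ is therefore approximable, with a constant that is uniform in $u\le T$. By Lemma 3.3, $\|Y_n(c(u))\|_2$ is bounded uniformly in $n$ and $u\le T$.

Compensating the number of stiflers gives
$$R_n(t)=M_n(t)+\int_0^tY_n(c(u))\,du,$$
where $M_n$ is a martingale with
$$\langle M_n\rangle_t=|B_n|^{-1}\int_0^t\sum_{x\in B_n}c_x(u)\,du.$$
For a stopping time $\sigma\le T$, optional stopping and the Cauchy–Schwarz inequality yield
$$\mathbb E\bigl|R_n((\sigma+\delta)\wedge T)-R_n(\sigma)\bigr|^2\le2\alpha\Delta\delta+2\delta\int_0^T\|Y_n(c(u))\|_2^2\,du\le C\delta.$$
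Also $R_n(0)=0$, and the jumps of $R_n$ have size $|B_n|^{-1/2}$. So $(R_n)$ is tight. Since $\mathbb S_n(0)$ converges in law, $(\mathbb S_n)$ is tight as well. Its jumps tend to zero uniformly, so every limit point has continuous paths [4, Theorem 13.4]. Step 1 identifies the limit.

*Step 3: Nondegeneracy.* Call $y$ *shielded* if:

- every vertex of $B(y,2)\setminus\{y\}$ is a seed;
- for every neighbor $z$ of $y$, the first mark with source $z$ is a stifling mark whose target is not $y$.

This event depends only on the variables $X_z$ with $z\in B(y,2)\setminus\{y\}$. Since $\Delta\ge2$, its probability $\pi$ is positive.

Suppose that $y$ is shielded. Each neighbor of $y$ is stifled by its own first mark, so no mark with target $y$ ever acts. The neighbors are never ignorant, so the marks with source $y$ affect only $y$. Hence $W_y=L_y=\zeta_y$, where $\zeta_y$ is the time of the first stifling mark with source $y$ if $y$ is a seed, and $\zeta_y=0$ otherwise. The variable $\zeta_y$ is a function of $X_y$ alone, and $\mathbb P(\zeta_y>t)=\beta e^{-\alpha\Delta t}$.

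Let $I$ be a maximal subset of $B_n$ whose points are at mutual distance at least $3$. Maximality gives $|I|\ge|B_n|/|B_2|$. Reveal $X_z$ for all $z\notin I$. This determines the set $I^*$ of shielded points of $I$. Next reveal $X_y$ for $y\in I\setminus I^*$.

Deleting all marks with source or target in $I^*$ changes no trajectory outside $I^*$. Those trajectories are therefore determined by what has been revealed. The variables $(X_y)_{y\in I^*}$ remain i.i.d. with their original law. The conditional variance formula, together with $\mathbb E|I^*|=\pi|I|$, now gives
$$\frac{\operatorname{Var}\Xi_n}{|B_n|}\ge\frac{\pi}{|B_2|}\operatorname{Var}\zeta_o,\qquad \frac{\operatorname{Var}S_n(t)}{|B_n|}\ge\frac{\pi}{|B_2|}\,\beta e^{-\alpha\Delta t}\bigl(1-\beta e^{-\alpha\Delta t}\bigr).$$
Both lower bounds are positive and independent of $n$. Thus $\sigma_\Xi^2>0$ and $K_S(t,t)>0$ for every $t\ge0$. In particular, $\sigma_\kappa^2=K_S(0,0)>0$. ∎
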